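\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rl}{\rho_\ell}
\newcommand{\xc}{{\rm xc}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convergence of the Exact Exchange-Correlation Potential to Its Local Density Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact exchange-correlation potential of three-dimensional electrons with Coulomb repulsion and a slowly varying density. The potential is defined by subgradients of the grand-canonical Levy--Lieb functional, and no $v$-representability is assumed. Lewin, Lieb, and Seiringer proved that the local density approximation gives the leading order of the energy. We prove that it also gives the potential. Averaged over any fixed microscopic length, the exact potential converges in mean to the derivative of the exchange-correlation energy of the uniform electron gas, or to its superdifferential where that energy has a kink. No additive constant has to be adjusted. We also prove that the microscopic exchange-correlation force vanishes at an algebraic rate, and that the derivative discontinuity tends to zero. The main tool is an extensive bound on the second derivative of the energy under deformations of space.
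\end{abstract}

\section{Introduction}

This paper concerns the local density approximation of the potential that enters the Kohn--Sham equations. We begin with the exact potential and its approximation, and then summarize our results and the earlier work on which they build. The discussion in this section is formal. Precise definitions follow in Section~\ref{s:main}.

\subsection{The Exact Functional and Its Potential}

Let $w(x)=1/|x|$, and let
\[
D(\sigma)=\frac12\iint w(x-y)\,\sigma(x)\sigma(y)\,dx\,dy
\]
be the Hartree energy of a density $\sigma$ on $\R^3$. Density functional theory \cite{HK,Levy,Lieb} rests on the lowest sum of kinetic and Coulomb energy among all electronic states with density $\sigma$. We write this lowest energy as $E_1(\sigma)+D(\sigma)$, and the lowest kinetic energy as $E_0(\sigma)$. The exchange-correlation energy and potential are
\[
E_\xc=E_1-E_0,\qquad v_\xc=\frac{\delta E_\xc}{\delta\sigma}.
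\]
If $\sigma$ is the ground-state density of interacting electrons in an external potential $v$, then formally it is also that of independent electrons in the potential $v+w*\sigma+v_\xc$ \cite{KS}. Thus $v_\xc$ determines the orbitals, the eigenvalues, and the density of a Kohn--Sham calculation.

\subsection{The Local Density Approximation}

Let $e_\xc(s)$ be the exchange-correlation energy per unit volume of the uniform electron gas of density $s$. For slowly varying densities, Kohn and Sham \cite{KS} proposed the two approximations
\begin{equation}\label{LDA}
E_\xc(\sigma)\approx\int e_\xc(\sigma(x))\,dx,\qquad v_\xc(x)\approx e_\xc'(\sigma(x)).
\end{equation}
The slowly varying limit is described by $\rl(x)=\rho(x/\ell)$, with $\rho$ fixed and $\ell\to\infty$. The number of electrons is then of order $\ell^3$. Lewin, Lieb, and Seiringer \cite{LLS20} proved the first approximation in \eqref{LDA}, with an error $O(\ell^{11/4})$.

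The second approximation cannot be obtained by differentiating their estimate, since an estimate of a function says nothing about its derivative. For $E_0$, convexity gives convergence of the derivative against macroscopic test functions. For $E_1$, only $E_1+D$ is convex. The Hartree energy of a macroscopic perturbation has order $\ell^5$, and it swamps the terms of order $\ell^3$ that we wish to identify. One must also rule out oscillations of the exact potential on the scale of the interparticle distance, and determine its additive constant.

\subsection{Main Results and Relation to Earlier Work}

We establish the second approximation in \eqref{LDA}. Our results are of three kinds.
\begin{enumerate}
\item[(1)] Convergence of potentials. Every subgradient of $E_1$ or $E_0$ at $\rl$, averaged over an arbitrarily small fixed length, converges in mean to the chemical potential of the corresponding uniform gas; cf.\ Theorem~\ref{t:potential}. The same then holds for $v_\xc$; cf.\ Corollary~\ref{c:xc}.
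\item[(2)] Convergence of forces. The gradients of these averaged potentials are $O(\ell^{-3/10})$ in mean; cf.\ Theorem~\ref{t:force}.
\item[(3)] Vanishing of the derivative discontinuity. The jump of the potential under a change of the particle number \cite{PPLB} tends to zero; cf.\ Corollary~\ref{c:gap}.
\end{enumerate}

The closest earlier work is \cite{LLS20}, whose energy estimate is an input to our proof. Related theorems treat the kinetic energy \cite{Nam}, classical Coulomb and Riesz systems \cite{LLS18,CP}, classical fluids at positive temperature \cite{JLM}, and periodic densities \cite{CL}. These works approximate energies. To our knowledge, no convergence theorem for the exact exchange-correlation potential of the Coulomb problem was known, even in the sense of distributions.

The existence of exact potentials is itself delicate. The functional is not differentiable in the usual Lebesgue spaces \cite{Lammert}, and a Coulomb ground-state density need not have a Kohn--Sham potential in $L^{3/2}+L^\infty$ \cite{OAI}. We therefore allow distributions as potentials, as was done in one dimension in \cite{Sutter}. Our theorems apply in particular to any ordinary potential that represents $\rl$ in the grand-canonical ensemble.

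Several ideas in the proof have precedents. The expression of the exchange-correlation force through deformations of space and stress tensors is familiar in physics \cite{Tokatly,Tchenkoue}. Convergence of energies is known to imply convergence of stresses for phase-field functionals \cite{LM,DLL}, where the reason is equi-partition of energy. Here the reason is a one-sided second-order bound, as in Griffiths' lemma \cite{Griffiths}. Bakhtin and Dow \cite{BD} used deformations to produce such bounds in random media. Our bound for the Coulomb energy is a relative of the commutator estimates of Lebl\'e and Serfaty \cite{LS} and Rosenzweig and Serfaty \cite{RS}; we prove it directly for grand-canonical states. The screening estimate that fixes the additive constant uses the averaging over tetrahedra of Graf and Schenker \cite{GS}, with smooth cut-offs as in \cite{LLS20}.

\subsection{Organization of the Paper}

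Section~\ref{s:main} contains the assumptions, the results that we quote, and our theorems. In Section~\ref{s:deform}, we estimate the energy under deformations. In Section~\ref{s:force}, we prove the force convergence and identify the potential up to a constant. In Section~\ref{s:potential}, we determine that constant and complete the proofs.

\section{Main Theorems}\label{s:main}

\subsection{Assumptions}

The following hypotheses are in force throughout.
\begin{enumerate}
\item[(A1)] The particles are fermions in $\R^3$ with a fixed number $q\ge1$ of spin states and kinetic energy operator $-\Delta$. The coupling constant $\alpha$ is $0$ or $1$.
\item[(A2)] The function $\rho\ge0$ satisfies $\sqrt\rho\in H^1(\R^3)\cap W^{1,\infty}(\R^3)$, and $\rl(x)=\rho(x/\ell)$.
\item[(A3)] The set $\Omega\subseteq\R^3$ is open and connected. On it $\rho$ is positive and of class $C^\infty$, and $\inf_\Omega\rho=0$.
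\item[(A4)] The functions $\eta,\theta\in C_c^\infty(\R^3)$ are nonnegative with integral $1$. The function $\theta$ is radial and supported in $B_{1/2}$, and $\theta_R=R^{-3}\theta(\cdot/R)$.
\end{enumerate}
For example, $\rho$ may be a Gaussian with $\Omega=\R^3$, or a finite sum of functions $e^{-|x-x_i|}$ with $\Omega=\R^3\setminus\{x_i\}$. One may also take $0\le\sqrt\rho\in C_c^\infty(\R^3)$ and let $\Omega$ be a component of $\{\rho>0\}$.

We always take $\ell$ large, and we set
\[
L=\ell^{1/4},\qquad \epsilon=1/100 .
\]
Constants $C$ may depend on the data above and on fixed compact subsets of $\Omega$. They never depend on $\ell$ or on the choice of a potential, and all limits as $\ell\to\infty$ are uniform in that choice. We write $\Phi_\#$ for the push-forward by a map $\Phi$. We shall use that the square root of a smooth nonnegative function is locally Lipschitz.

\subsection{The Energy and Its Convergence}

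A state $\Gamma$ is a mixed state on the fermionic Fock space over $L^2(\R^3,\mathbb C^q)$ that commutes with the particle number. We denote by $T(\Gamma)$ its kinetic energy, by $\rho_\Gamma$ its density, and by $\rho^{(2)}_\Gamma$ its density of ordered pairs. For a kernel $V(x,y)$ we put
\[
h_\Gamma=\rho_\Gamma^{(2)}-\rho_\Gamma\otimes\rho_\Gamma,\qquad I_\Gamma[V]=\frac12\iint V\,h_\Gamma\,dx\,dy .
\]
A function $V$ of one variable stands here for the kernel $V(x-y)$. For $\sigma\ge0$ with $\sqrt\sigma\in H^1(\R^3)$, define
\[
\cE_\alpha(\Gamma)=T(\Gamma)+\alpha I_\Gamma[w],\qquad E_\alpha(\sigma)=\inf\{\cE_\alpha(\Gamma):\rho_\Gamma=\sigma\}.
\]
The functional $E_\alpha+\alpha D$ is the grand-canonical Levy--Lieb functional. It is convex, as one sees by mixing states. Let $e_0(s)=\frac35(6\pi^2/q)^{2/3}s^{5/3}$ be the Thomas--Fermi energy density. We quote the following results from \cite{LLS20}.

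\begin{theorem}[Lewin, Lieb, and Seiringer]\label{t:LLS}
We have
\begin{equation}\label{apriori}
-C\int\sigma^{4/3}\le E_\alpha(\sigma)\le C\int\bigl(\sigma^{5/3}+|\nabla\sqrt\sigma|^2\bigr).
\end{equation}
For $s\ge0$, the limit $e_1(s)=\lim_{R\to\infty}E_1(s1_{B_R}*\theta_\beta)/|B_R|$ exists and is independent of $\beta>0$. If also $\nabla\sqrt\sigma\in L^4(\R^3)$, then
\begin{equation}\label{energy}
\Bigl|E_\alpha(\sigma)-\int e_\alpha(\sigma)\Bigr|\le CL^{-1/4}\int\bigl(\sigma+\sigma^2+|L\nabla\sqrt\sigma|^2+|L\nabla\sqrt\sigma|^4\bigr).
\end{equation}
The constants depend only on $q$.
\end{theorem}

The bounds \eqref{apriori} are in \cite[Section 3]{LLS20}, and the limit is \cite[Theorem 1]{LLS20}. For $\alpha=1$, \eqref{energy} is \cite[Theorem 2]{LLS20} with exponents $4$ and $1/2$ and small parameter $L^{-1/4}$. For $\alpha=0$, it follows from the kinetic energy estimate in that paper, whose lower bound is due to Nam \cite{Nam}.

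The function $e_1$ is not known to be differentiable; phase transitions of the gas could produce kinks. The following consequence of scaling (cf.\ \cite{LLS18}) is all that we need.

\begin{lemma}\label{l:e}
The function $e_\alpha$ is Lipschitz on bounded subsets of $[0,\infty)$, and $e_\alpha(0)=0$. At each $s>0$ it has one-sided derivatives $e'_{\alpha,+}(s)\le e'_{\alpha,-}(s)$. They are equal outside a countable set, and $|e'_{\alpha,\pm}(s)|\le Cs^{1/3}$ for $s\le1$.
\end{lemma}

\begin{proof}
Only $\alpha=1$ needs an argument. Dilating states, we find that
\[
\lambda^{-1}E_1(\lambda^3\sigma(\lambda\,\cdot))=\inf\{\lambda T(\Gamma)+I_\Gamma[w]:\rho_\Gamma=\sigma\}
\]
is concave in $\lambda>0$. Take $\sigma=1_{B_R}*\theta$, divide by $|B_R|$, and let $R\to\infty$. This gives $e_1(s)=s^{4/3}b(s^{1/3})$ with $b$ concave on $(0,\infty)$. By \eqref{apriori}, $b$ is bounded below. Hence $b$ is nondecreasing, and $0\le b'_\pm(\lambda)\le C/\lambda$ for $\lambda\le1$. All assertions follow.
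\end{proof}

We write $\partial e_\alpha(s)=[e'_{\alpha,+}(s),e'_{\alpha,-}(s)]$ and $e_\xc=e_1-e_0$.

\subsection{Definition of Potentials and Theorems on Their Convergence}

Let $\partial E_\alpha(\rl)$ be the set of distributions $u$ on $\ell\Omega$ such that
\begin{equation}\label{subgradient}
\langle u,g\rangle\le E_\alpha(\rl+g)-E_\alpha(\rl)+\alpha D(g)
\end{equation}
for all $g\in C_c^\infty(\ell\Omega)$ with $\rl+g\ge0$. Equivalently, $u+\alpha w*\rl$ is a subgradient of the convex functional $E_\alpha+\alpha D$. An \emph{exact exchange-correlation potential} is any difference
\[
v_\xc=u_1-u_0,\qquad u_\alpha\in\partial E_\alpha(\rl).
\]
This agrees with the usual definition whenever the latter applies. Indeed, suppose that $\rl$ is the density of a grand-canonical ground state with coupling $\alpha$, external potential $v_\alpha\in L^1_{\rm loc}$, and chemical potential $\mu_\alpha$. The variational principle then gives
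\[
\mu_\alpha-v_\alpha-\alpha w*\rl\in\partial E_\alpha(\rl).
\]

\begin{lemma}\label{l:exist}
The set $\partial E_\alpha(\rl)$ is nonempty. For every $g\in C_c^\infty(\ell\Omega)$,
\[
E_\alpha'(\rl;g):=\lim_{t\searrow0}\frac{E_\alpha(\rl+tg)-E_\alpha(\rl)}t=\max_{u\in\partial E_\alpha(\rl)}\langle u,g\rangle .
\]
\end{lemma}

\begin{proof}
The right-hand side of \eqref{subgradient} is convex in $g$. By \eqref{apriori}, among functions supported in a given compact set it is bounded above on a $C^1$-neighborhood of $0$. Its directional derivative at $0$, which is $E_\alpha'(\rl;\cdot)$, is therefore a finite sublinear functional. It is bounded by a multiple of the $C^1$-norm on each such space of functions. The linear functionals below it are exactly the elements of $\partial E_\alpha(\rl)$, and the Hahn--Banach theorem applies.
\end{proof}

We shall see in Lemma~\ref{l:key} that two elements of $\partial E_\alpha(\rl)$ differ by a constant. Our main result, proved in Section~\ref{s:potential}, is the following.

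\begin{theorem}[Convergence of potentials]\label{t:potential}
Let $u_\ell\in\partial E_\alpha(\rl)$. For every compact set $K\subset\Omega$,
\[
\lim_{\ell\to\infty}\frac1{\ell^3}\int_{\ell K}\dist\bigl((\eta*u_\ell)(x),\,\partial e_\alpha(\rl(x))\bigr)\,dx=0 .
\]
\end{theorem}

\begin{corollary}[Local density approximation of $v_\xc$]\label{c:xc}
Let $K\subset\Omega$ be compact, and suppose that $e_\xc$ is differentiable at $\rho(x)$ for a.e.\ $x\in K$. This holds, in particular, if all level sets of $\rho$ in $K$ have measure zero. Then any exact exchange-correlation potentials $v_{\xc,\ell}$ of $\rl$ satisfy
\[
\lim_{\ell\to\infty}\frac1{\ell^3}\int_{\ell K}\bigl|\eta*v_{\xc,\ell}-e_\xc'(\rl)\bigr|\,dx=0 .
\]
\end{corollary}

For $g\in C_c^\infty(\ell\Omega)$ with $\int g=1$, the \emph{derivative discontinuity}
\[
\Delta_\alpha(\ell)=E_\alpha'(\rl;g)+E_\alpha'(\rl;-g)
\]
is the largest constant by which two elements of $\partial E_\alpha(\rl)$ differ. It does not depend on $g$. The derivative discontinuity of $E_\xc$ is $\Delta_1-\Delta_0$.

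\begin{corollary}\label{c:gap}
We have $\Delta_\alpha(\ell)\to0$ as $\ell\to\infty$, for $\alpha=0$ and $\alpha=1$.
\end{corollary}

The next theorem, proved in Section~\ref{s:force}, excludes microscopic oscillations of the potential.

\begin{theorem}[Convergence of forces]\label{t:force}
Let $u_\ell\in\partial E_\alpha(\rl)$. For every compact set $K\subset\Omega$,
\[
\frac1{\ell^3}\int_{\ell K}|\nabla(\eta*u_\ell)|\,dx\le C\ell^{-3/10}.
\]
\end{theorem}

We comment on the scope of these statements. The mollifier $\eta$ is independent of $\ell$, and its support may be much smaller than the distance between electrons. Some averaging is needed in our formulation because $u_\ell$ is only defined as a distribution. As in \cite{LLS20}, the ensemble is grand-canonical. We do not obtain a rate in Theorem~\ref{t:potential}.

From now on we drop the index $\alpha$, and $u$ denotes an arbitrary element of $\partial E(\rl)$.

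\section{Deformations of Coulomb Systems}\label{s:deform}

We start with some notation. The diagonal of a state $\Gamma$ with density $\sigma$ is the law of a finite random configuration $\{x_j\}$. We write $\Ex$ for the expectation, and define
\[
f=\sum_j\delta_{x_j}-\sigma,\qquad M^2=\sum_Q|f|(Q)^2,\qquad S(k)=\Ex\Bigl|\int e^{-ik\cdot x}\,df(x)\Bigr|^2 ,
\]
where $Q$ runs over the unit cubes of the lattice. Suppose that $\Gamma$ has finite Coulomb energy, and that $V$ is bounded and continuous with $|V(x,y)|\le C/|x-y|$. Expanding $df\,df$ gives
\begin{equation}\label{variance}
2I_\Gamma[V]=\Ex\iint V(x,y)\,df(x)\,df(y)-\int V(x,x)\sigma(x)\,dx .
\end{equation}

We split $w=w_R+\omega_R$ with $w_R=\theta_R*\theta_R*w$. By Newton's theorem, $w_R\le w_R(0)=c_0/R$ for a constant $c_0$, and
\begin{equation}\label{newton}
0\le\omega_R\le w1_{B_R},\qquad \omega_R\ge w/2\quad\text{on }B_{R/(2c_0)} .
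\end{equation}
From \eqref{variance} we obtain
\begin{equation}\label{split}
I_\Gamma[w]=\Ex D(\theta*f)+I_\Gamma[\omega_1]-\frac{c_0}2\int\sigma .
\end{equation}
Finally, we set
\[
\cN(\Gamma)=|\cE(\Gamma)|+\int(\sigma+\sigma^2),\qquad \cN(\sigma)=|E(\sigma)|+\int(\sigma+\sigma^2).
\]
By \eqref{apriori}, $\cN(\rl)\le C\ell^3$.

\begin{lemma}\label{l:apriori}
Let $\alpha=1$. Every state of finite energy satisfies
\[
T(\Gamma)+|I_\Gamma[w]|+\Ex D(\theta*f)+\Ex M^2+\iint_{|x-y|\le2}\frac{\rho_\Gamma^{(2)}}{|x-y|}+\int\frac{S(k)\,dk}{|k|^2(1+|k|^2)}\le C\cN(\Gamma).
\]
\end{lemma}

\begin{proof}
Young's inequality gives $\iint\omega_1\,\sigma\otimes\sigma\le C\int\sigma^2$. By \eqref{split}, the three nonnegative quantities $T(\Gamma)$, $\Ex D(\theta*f)$, and $\iint\omega_1\rho_\Gamma^{(2)}$ are then at most $C\cN(\Gamma)$. So is $|I_\Gamma[w]|$.

Let $n_Q$ be the number of particles in $Q$. Divide each $Q$ into a fixed number of cubes of diameter at most $1/(2c_0)$. On pairs of points in one small cube, $\omega_1\ge c_0$ by \eqref{newton}. Hence
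\[
\Ex\sum_Qn_Q^2\le C\iint\omega_1\rho_\Gamma^{(2)}+C\int\sigma\le C\cN(\Gamma).
\]
This bounds $\Ex M^2$ and the expected number of pairs at distance at most $2$. Since $w\le2\omega_1+2c_0$, it also bounds the fifth term.

For $|k|\le1$ we have $\int\theta(x)e^{-ik\cdot x}dx\ge1/2$. This part of the last integral is therefore controlled by $\Ex D(\theta*f)$. The embedding $H^2(Q)\subset L^\infty(Q)$ gives $\|f\|_{H^{-2}(\R^3)}\le CM$, which controls the part $|k|>1$.
\end{proof}

For $X\in C_c^\infty(\R^3,\R^3)$, let $\|X\|_*=\|\nabla X\|_\infty+\|\nabla^2X\|_\infty$, with operator norms. Suppose that $\|X\|_*\le1$ and $|t|\le1/2$. Then $\Phi_t=\id+tX$ is a diffeomorphism, and
\[
\tfrac12|x-y|\le|\Phi_t(x)-\Phi_t(y)|\le\tfrac32|x-y| .
\]
Put $\cJ_t=\det\nabla\Phi_t$. The map $\psi\mapsto(\cJ_t^{-1/2}\psi)\circ\Phi_t^{-1}$ is unitary. Applying it to every particle transforms $\Gamma$ into a state $\Gamma_t$ with configuration $\{\Phi_t(x_j)\}$ and density $\Phi_{t\#}\sigma$.

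The next lemma is the central estimate. Its constant is independent of $\|X\|_\infty$ and of the size of the support of $X$.

\begin{lemma}\label{l:deform}
Let $\|X\|_*\le1$, and let $\Gamma$ have finite energy. Then $t\mapsto\cE(\Gamma_t)$ is of class $C^2$ on $[-1/2,1/2]$, and its first two derivatives are bounded by $C\cN(\Gamma)$.
\end{lemma}

\begin{proof}
The kinetic energy of a transformed orbital $\psi$ is
\[
\int\bigl|(\nabla\Phi_t)^{-T}\bigl(\nabla\psi-\tfrac12\psi\nabla\log\cJ_t\bigr)\bigr|^2dx .
\]
Its $t$-derivatives are bounded by $C\|\psi\|_{H^1}^2$. Summing over the spectral decomposition of the one-body density matrix, we bound the derivatives of $T(\Gamma_t)$ by $C(T(\Gamma)+\int\sigma)$. This settles the case $\alpha=0$.

For $\alpha=1$, we apply \eqref{split} to $\Gamma_t$. The last term is constant. Since $|\nabla^j\omega_1(x)|\le C_j|x|^{-1-j}1_{B_1}(x)$, we have
\[
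\bigl|\partial_t^j\,\omega_1(\Phi_t(x)-\Phi_t(y))\bigr|\le C_j\,\frac{1_{\{|x-y|\le2\}}}{|x-y|}.
\]
Lemma~\ref{l:apriori} thus bounds the derivatives of $I_{\Gamma_t}[\omega_1]$.

It remains to treat $D(\theta*\Phi_{t\#}f)$. Fix a configuration. Recall that
\[
\frac{D(\mu)}{2\pi}=\|\mu\|^2_{\dot H^{-1}}=\sup_{\varphi\in C_c^\infty}\Bigl\{2\int\varphi\,\mu-\int|\nabla\varphi|^2\Bigr\}.
\]
Changing variables by $\Phi_t$ in this supremum, we obtain
\begin{equation}\label{dielectric}
D(\theta*\Phi_{t\#}f)=2\pi\langle\nu_t,\mathcal L_t^{-1}\nu_t\rangle .
\end{equation}
Here
\begin{gather*}
\mathcal L_t=-\dv\bigl(\cJ_t(\nabla\Phi_t)^{-1}(\nabla\Phi_t)^{-T}\nabla\bigr),\\
\nu_t(y)=\int p_t(x,y)\,df(x),\qquad p_t(x,y)=\cJ_t(y)\,\theta(\Phi_t(y)-\Phi_t(x)).
\end{gather*}
The coefficients of $\mathcal L_t$ are uniformly elliptic, with bounded $t$-derivatives. Hence $\mathcal L_t^{-1}:\dot H^{-1}\to\dot H^1$ is smooth in $t$, with bounded derivatives.

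The kernel $p_t$ vanishes for $|x-y|>1$, has bounded $t$-derivatives, and satisfies $\int p_t(x,y)\,dy=1$. For $j\ge1$, the function $\partial_t^jp_t(x,\cdot)$ therefore has integral zero. Poincar\'e's inequality gives
\[
\Bigl|\int\partial_t^jp_t(x,y)\varphi(y)\,dy\Bigr|\le C_j\|\nabla\varphi\|_{L^2(B_1(x))}.
\]
Integrating against $|f|$ cube by cube and using the Cauchy--Schwarz inequality, we find
\[
\Bigl|\int\varphi\,\partial_t^j\nu_t\Bigr|\le C_jM\|\nabla\varphi\|_{L^2}\qquad(j\ge1).
\]
Thus $\nu_t$ is a smooth curve in $\dot H^{-1}$ that starts at $\theta*f$ and has derivatives of norm at most $C_jM$. The derivatives of \eqref{dielectric} are consequently bounded by $C(D(\theta*f)+M^2)$. We take expectations and apply Lemma~\ref{l:apriori}.
\end{proof}

We now transfer this bound from states to densities.

\begin{lemma}\label{l:key}
Let $X\in C_c^\infty(\R^3,\R^3)$ with $\|X\|_*\le1/2$. For every density $\sigma$ with $\sqrt\sigma\in H^1(\R^3)$,
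\begin{equation}\label{lipschitz}
E((\id+X)_\#\sigma)\le E(\sigma)+C\|X\|_*\cN(\sigma).
\end{equation}
If $X$ is supported in $\ell\Omega$, then
\begin{gather}
|\langle u,\dv(\rl X)\rangle|\le C\|X\|_*\ell^3,\label{first}\\
E((\id+X)_\#\rl)\le E(\rl)-\langle u,\dv(\rl X)\rangle+C\|X\|_*^2\ell^3.\label{second}
\end{gather}
Moreover, any two elements of $\partial E(\rl)$ differ by a constant.
\end{lemma}

\begin{proof}
Normalize $X$ so that $\|X\|_*=1$, and consider $\Phi_t=\id+tX$. Apply Lemma~\ref{l:deform} to a minimizing sequence for $E(\sigma)$. Along a subsequence, the first derivatives at $t=0$ converge to a number $\Lambda$ with $|\Lambda|\le C\cN(\sigma)$. Hence
\[
E(\Phi_{t\#}\sigma)\le E(\sigma)+t\Lambda+Ct^2\cN(\sigma)\qquad(|t|\le1/2).
\]
This proves \eqref{lipschitz}.

Now let $\sigma=\rl$. The curve $t\mapsto\Phi_{t\#}\rl-\rl$ is smooth in $C_c^\infty(\ell\Omega)$, with derivative $-\dv(\rl X)$ at $0$. For fixed $\ell$ and $X$, \eqref{subgradient} gives
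\[
E(\Phi_{t\#}\rl)\ge E(\rl)-t\langle u,\dv(\rl X)\rangle+O(t^2)\qquad(t\to0).
\]
Letting $t\to0$ from both sides, we conclude that $\Lambda=-\langle u,\dv(\rl X)\rangle$. This proves \eqref{first} and \eqref{second}. Since $\Lambda$ was chosen without reference to $u$, the distribution $\rl\nabla u$ is the same for all $u$. The last assertion follows because $\Omega$ is connected.
\end{proof}

Every perturbation of zero mass is generated by a vector field, as follows.

\begin{lemma}\label{l:div}
For every compact $K\subset\Omega$ there is a compact $K'\subset\Omega$ with the following property. If $g$ is smooth, supported in $\ell K$, and $\int g=0$, then $g=\dv(\rl X)$ for a smooth field $X$ supported in $\ell K'$ such that
\begin{gather*}
\|X\|_\infty\le C\ell\|g\|_\infty,\qquad\|\nabla X\|_\infty\le C\ell^\epsilon\|g\|_{C^1},\\
\|\nabla^2X\|_\infty\le C\ell^\epsilon\bigl(\|\nabla g\|_{C^1}+\ell^{-1}\|g\|_\infty\bigr).
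\end{gather*}
In particular,
\begin{equation}\label{crude}
|\langle u,g\rangle|\le C\ell^{3+\epsilon}\|g\|_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth bounded connected open set $U\supset K$ whose closure $K'$ lies in $\Omega$, and let $p=3/\epsilon$. Bogovski\u\i's theorem \cite[Theorem III.3.3]{Galdi} and Poincar\'e's inequality provide $J\in C_c^\infty(\ell U,\R^3)$ with
\[
\dv J=g,\qquad\|\nabla^{i+1}J\|_{L^p}\le C\|\nabla^ig\|_{L^p}\le C\ell^\epsilon\|\nabla^ig\|_\infty\quad(i=0,1,2).
\]
The constant is independent of $\ell$ by scaling. Morrey's inequality gives
\[
\|J\|_\infty\le C\ell^{1-\epsilon}\|\nabla J\|_{L^p},\qquad\|\nabla^iJ\|_\infty\le C\|\nabla^iJ\|_{W^{1,p}(\R^3)}\quad(i=1,2).
\]
Set $X=J/\rl$, and use $|\nabla^i(1/\rl)|\le C\ell^{-i}$ on $\ell K'$. Finally, \eqref{crude} follows from \eqref{first}, which is homogeneous in $X$.
\end{proof}

\section{Force Convergence}\label{s:force}

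We first prove Theorem~\ref{t:force}. The point is that a slowly varying flow that preserves $\rl$ costs little energy, although it moves particles over many microscopic lengths. The potential must then be almost invariant under such a flow.

\begin{proof}[Proof of Theorem~\ref{t:force}]
Let $K\subset\Omega$ be compact, and let $\mathbf n$ be a unit vector. We show that
\begin{equation}\label{forceweak}
\langle u,\mathbf n\cdot\nabla\phi\rangle\le C\ell^{3+\epsilon-1/3}
\end{equation}
for all smooth $\phi$ supported in $\ell K$ with $\|\phi\|_{C^5}\le1$. The theorem follows by duality. Indeed, we may enlarge $K$ slightly and take $\phi$ to be a fixed multiple of $\eta(-\,\cdot)*b$ with $|b|\le1$; note that $1/3-\epsilon>3/10$.

{\it Step 1. Two deformations.} Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and set
\[
Y_0=\frac1{2\rho}\operatorname{curl}(\zeta(x)\,\mathbf n\times x),\qquad Y=Y_0(\cdot/\ell).
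\]
Then $\dv(\rl Y)=0$, and $\rl Y=\mathbf n$ on $\ell K$. The flow $\Psi_\tau$ of $Y$ satisfies $\Psi_{\tau\#}\rl=\rl$. It is the rescaling of the flow of $Y_0$ at time $\tau/\ell$. Hence, for $0\le\tau\le\ell^{1/3}$, the derivatives of $\Psi_\tau^{\pm1}$ of each positive order are uniformly bounded, and
\[
\|\Psi_\tau-\id\|_*\le C\tau/\ell .
\]

Let
\[
X=\phi Y,\qquad g=-\dv(\rl X)=-\mathbf n\cdot\nabla\phi,\qquad t=\ell^{-1/3},\qquad\sigma=(\id+tX)_\#\rl .
\]
Since $\|X\|_{C^5}\le C$, Taylor's formula in $t$ gives
\[
\sigma-\rl=tg+t^2\tilde g,\qquad\int\tilde g=0,\qquad\|\tilde g\|_{C^2}\le C,
\]
with $\tilde g$ supported in $\ell K$. By \eqref{apriori} and \eqref{lipschitz}, $\cN(\sigma)\le C\ell^3$.

{\it Step 2. Comparison of energies.} By \eqref{lipschitz} and \eqref{second},
\begin{equation}\label{upper}
E(\Psi_{\tau\#}\sigma)\le E(\sigma)+C\tau\ell^2\le E(\rl)+t\langle u,g\rangle+Ct^2\ell^3+C\tau\ell^2 .
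\end{equation}
On the other hand, $\Psi_{\tau\#}\sigma-\rl=\Psi_{\tau\#}(tg+t^2\tilde g)$. For any test function $\varphi$, we have
\begin{align*}
\Bigl|\int\varphi\,(\Psi_{\tau\#}\sigma-\rl)\Bigr|&=\Bigl|\int\bigl[\varphi(\Psi_\tau(x+tX(x)))-\varphi(\Psi_\tau(x))\bigr]\rl(x)\,dx\Bigr|\\
&\le Ct\|X\|_{L^2}\|\nabla\varphi\|_{L^2}.
\end{align*}
Hence $D(\Psi_{\tau\#}\sigma-\rl)\le Ct^2\ell^3$. Also, $|\langle u,\Psi_{\tau\#}\tilde g\rangle|\le C\ell^{3+\epsilon}$ by \eqref{crude}. We insert these bounds and \eqref{upper} into \eqref{subgradient} and divide by $t$. For $0\le\tau\le\ell^{1/3}$, this yields
\begin{equation}\label{invariant}
\langle u,\Psi_{\tau\#}g\rangle\le\langle u,g\rangle+Ct\ell^{3+\epsilon}+C\tau\ell^2/t\le\langle u,g\rangle+C\ell^{3+\epsilon-1/3}.
\end{equation}

{\it Step 3. Averaging along the flow.} Since $g=-\dv(\rl\phi Y)$, we have
\[
\Psi_{\tau\#}g=\frac d{d\tau}\Psi_{\tau\#}(\rl\phi).
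\]
The average of the left-hand side of \eqref{invariant} over $0\le\tau\le\tau_0=\ell^{1/3}$ is therefore
\[
\tau_0^{-1}\bigl\langle u,\Psi_{\tau_0\#}(\rl\phi)-\rl\phi\bigr\rangle .
\]
The test function here has integral zero and bounded $C^2$-norm. By \eqref{crude}, the average is at least $-C\ell^{3+\epsilon-1/3}$. Thus $-\langle u,g\rangle\le C\ell^{3+\epsilon-1/3}$, which is \eqref{forceweak}.
\end{proof}

Next, we identify $u$ on test functions that vary on the scale $L$. We call smooth functions $g=g_\ell$ \emph{mesoscopic} if there are a compact set $K\subset\Omega$ and a constant $A$, both independent of $\ell$, such that
\[
\operatorname{supp}g\subset\ell K,\qquad\|\nabla^ig\|_\infty\le AL^{-i}\quad(i=0,1,2).
\]
Define the sublinear functional
\[
\Sigma(g)=\int\max_{p\in\partial e(\rl(x))}p\,g(x)\,dx .
\]

\begin{lemma}\label{l:meso}
If $g$ is mesoscopic and $\int g=0$, then $\langle u,g\rangle\le\Sigma(g)+o(\ell^3)$.
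\end{lemma}

\begin{proof}
Let $X$ and $K'$ be given by Lemma~\ref{l:div}, so that
\[
|X|\le C\ell,\qquad|\nabla X|\le C\ell^\epsilon,\qquad|\nabla^2X|\le C\ell^\epsilon/L .
\]
Set $t=\ell^{-1/32}$. Then $t\ell^{2\epsilon}\to0$ and $L^{-1/4}=t^2$. Let $\Phi=\id+tX$, $\cJ=\det\nabla\Phi$, and $\sigma=\Phi_\#\rl$.

Since $\sigma\circ\Phi=\rl/\cJ$, we have $\sigma\le C$ and $|\nabla\sqrt\sigma|\le C/L$ on $\ell K'$. Elsewhere $\sigma=\rl$. The error in \eqref{energy} is thus at most $Ct^2\ell^3$ for both $\sigma$ and $\rl$. By \eqref{second},
\begin{equation}\label{meso1}
t\langle u,g\rangle\le\int e(\rl)-\int e(\sigma)+Ct^2\ell^{3+2\epsilon}.
\end{equation}

The function $d=\rl\dv X=g-X\cdot\nabla\rl$ satisfies $|d|\le C_1$ for some constant $C_1$, and $\cJ=1+t\dv X+O(t^2\ell^{2\epsilon})$. We change variables in $\int e(\sigma)$ and use that $e$ is Lipschitz. An integration by parts then gives
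\begin{align}
\int e(\rl)-\int e(\sigma)&=\int_{\ell K'}\bigl[e(\rl)-\cJ e(\rl/\cJ)\bigr]\nonumber\\
&=\int_{\ell K'}\bigl[e(\rl)-e(\rl-td)+tX\cdot\nabla(e\circ\rl)\bigr]+O(t^2\ell^{3+2\epsilon}).\label{meso2}
\end{align}
By Lemma~\ref{l:e}, the quantity
\[
\varpi(s,t)=\sup_{|y|\le C_1}\Bigl|\frac{e(s)-e(s-ty)}t-\max_{p\in\partial e(s)}py\Bigr|
\]
is bounded for $s\in\rho(K')$ and small $t$. It tends to $0$ as $t\searrow0$ for each such $s$. Hence
\[
\int_{\ell K'}\varpi(\rl,t)\,dx=\ell^3\int_{K'}\varpi(\rho,t)\,dx=o(\ell^3).
\]

The gradients of $\rl$ and $e\circ\rl$ vanish a.e.\ on each level set of $\rl$, and $e$ has only countably many kinks. So at a.e.\ point, either $e$ is differentiable at $\rl$ or both gradients vanish. In both cases
\[
\max_{p\in\partial e(\rl)}p\,d+X\cdot\nabla(e\circ\rl)=\max_{p\in\partial e(\rl)}p\,g .
\]
Combining \eqref{meso1} and \eqref{meso2} and dividing by $t$ proves the lemma.
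\end{proof}

\section{Potential Convergence}\label{s:potential}

Deformations preserve the number of particles, so they cannot detect the additive constant in $u$. We determine it by removing or inserting a particle where the density is small. For $\alpha=1$, this requires that almost minimizing states have no macroscopic fluctuations of the electric potential. We prove this first, then estimate the cost of removal and insertion, and finally prove Theorem~\ref{t:potential} and its corollaries.

Throughout this section, $\Gamma=\Gamma(\ell)$ is a state with
\[
\rho_\Gamma=\rl,\qquad\cE(\Gamma)\le E(\rl)+1/\ell .
\]
In particular, $\cN(\Gamma)\le C\ell^3$.

We use the standard localization of states in Fock space \cite{Lewin}. For a function $0\le\chi\le1$, there is a state $\Gamma_\chi$ whose $n$-body reduced density matrices are those of $\Gamma$ multiplied on both sides by $\chi^{\otimes n}$. Thus
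\[
\rho_{\Gamma_\chi}=\chi^2\rl,\qquad h_{\Gamma_\chi}=(\chi^2\otimes\chi^2)h_\Gamma .
\]
If a family of uniformly Lipschitz functions satisfies $\int\chi^2d\mu=1$, expanding the kinetic energy gives the localization formula
\begin{equation}\label{IMS}
\int T(\Gamma_\chi)\,d\mu=T(\Gamma)+\iint|\nabla\chi|^2\rl\,dx\,d\mu .
\end{equation}

\begin{lemma}[Screening]\label{l:screen}
Let $\alpha=1$. For every fixed $A>0$,
\[
\Ex\int_{B_{A\ell}}|w*f|^2dx=o(\ell^5).
\]
\end{lemma}

\begin{proof}
{\it Step 1. Averaging over tetrahedra.} Fix a tetrahedron $\triangle$. In barycentric coordinates one sees that $\triangle\cap(\triangle+x)$, if nonempty, is a copy of $\triangle$ scaled by $1-N(x)$. Here $N$ is continuous, positively $1$-homogeneous, and positive for $x\ne0$. Consider the radial function
\[
a(x)=\int_{SO(3)}\frac{|\triangle\cap(\triangle+Ox)|}{|\triangle|}\,dO=\int_{SO(3)}(1-N(Ox))_+^3\,dO ,
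\]
which we also write as $a(r)$ with $r=|x|$. It has compact support, $a(0)=1$, and $-a'$ is nonnegative, nonincreasing, and convex on $(0,\infty)$. By P\'olya's criterion,
\[
m(y)=-\int_0^\infty a'(r)\cos(yr)\,dr\ge0 .
\]
Since $m(0)=1$, there is $c\in(0,1)$ such that $m\ge1/2$ on $[0,c]$.

For small fixed $\beta>0$, let $a_\beta=a*\theta_\beta*\theta_\beta$, and define $m_\beta$ from $a_\beta$ in the same way. The function $a$ is Lipschitz, and $C^1$ away from the origin. Hence
\[
\kappa_\beta:=\|a_\beta'-a'\|_{L^1(0,\infty)}\to0\quad\text{as }\beta\to0 .
\]
We have $|1-a_\beta(0)|\le\kappa_\beta$ and $|m_\beta-m|\le\kappa_\beta$. Two integrations by parts give $|m_\beta(y)|\le C_\beta y^{-2}$.

Let $\psi=1_\triangle*\theta_\beta$. For $(z,O)\in\R^3\times SO(3)$, define
\[
\chi(x)=\sqrt{\psi(Ox/L-z)},\qquad d\mu=|\triangle|^{-1}dz\,dO .
\]
Then
\[
\int\chi^2d\mu=1,\qquad\int\chi(x)^2\chi(y)^2d\mu=a_\beta((x-y)/L),\qquad\int|\nabla\chi|^pd\mu\le C_\beta L^{-p}
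\]
for $p=2,4$. Set $V(x)=(a_\beta(0)-a_\beta(x/L))/|x|$. By \eqref{IMS},
\begin{equation}\label{GS}
\cE(\Gamma)\ge\int E(\chi^2\rl)\,d\mu+(1-a_\beta(0))I_\Gamma[w]+I_\Gamma[V]-C_\beta L^{-2}\ell^3 .
\end{equation}

{\it Step 2. The long waves carry no energy.} Apply \eqref{energy} to each $\chi^2\rl$ and integrate with respect to $\mu$. The total error is at most $C_\beta L^{-1/4}\ell^3$. Moreover, $\psi=1_\triangle$ outside a set of measure $C\beta$, and $|e(s)|\le Cs$ for $s\le\|\rho\|_\infty$. Therefore
\[
\int E(\chi^2\rl)\,d\mu\ge\int e(\rl)-C\beta\ell^3-C_\beta L^{-1/4}\ell^3 .
\]
By Lemma~\ref{l:apriori}, the second term on the right of \eqref{GS} is at least $-C\kappa_\beta\ell^3$.

The function $V$ is continuous, $V(0)=0$, and its Fourier transform is $4\pi|k|^{-2}m_\beta(L|k|)$. We use \eqref{variance}, split the integral at $|k|=1$, and apply Lemma~\ref{l:apriori}:
\begin{align*}
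I_\Gamma[V]&=\frac1{4\pi^2}\int m_\beta(L|k|)\frac{S(k)}{|k|^2}\,dk\\
&\ge\frac1{8\pi^2}\int_{|k|\le c/L}\frac{S(k)}{|k|^2}\,dk-C\kappa_\beta\ell^3-C_\beta L^{-2}\ell^3 .
\end{align*}
On the other hand, $\cE(\Gamma)\le\int e(\rl)+o(\ell^3)$ by \eqref{energy}. Insert these bounds into \eqref{GS}, and let first $\ell\to\infty$ and then $\beta\to0$. We obtain
\begin{equation}\label{longwaves}
\int_{|k|\le c/L}\frac{S(k)}{|k|^2}\,dk=o(\ell^3).
\end{equation}

{\it Step 3. The electric potential.} Write $w*f=U_<+U_>$, separating the frequencies $|k|\le c/L$ from the others. Hardy's inequality and \eqref{longwaves} give
\[
\Ex\int_{B_{A\ell}}U_<^2\le4A^2\ell^2\,\Ex\int|\nabla U_<|^2=o(\ell^5).
\]
By Lemma~\ref{l:apriori},
\[
\Ex\int U_>^2=C\int_{|k|>c/L}\frac{S(k)}{|k|^4}\,dk\le CL^2\ell^3=o(\ell^5).\qedhere
\]
\end{proof}

The following lemma supplies test functions of either sign of mass on which $u$ is almost nonpositive.

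\begin{lemma}[Removal and insertion of a particle]\label{l:surgery}
For every sufficiently small $\delta>0$, there are functions $G^0$ and $G^1$, depending on $\ell$, with the following properties for large $\ell$. The functions $\ell^3G^i$ are mesoscopic and supported in $\{\rl\le2\delta\}$. Moreover,
\begin{gather*}
\int G^0\le-\frac14,\qquad\int G^1\ge\frac14,\qquad\int|G^i|\le2,\\
\limsup_{\ell\to\infty}\,\langle u,G^i\rangle\le C\delta^{1/3}\qquad(i=0,1),
\end{gather*}
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
By (A3), there is an open ball $B$, with closure in $\Omega$, on which $\delta\le\rho\le2\delta$. Choose $0\le\zeta_0\in C_c^\infty(B)$ with integral $1$, and let $\zeta_\ell=\ell^{-3}\zeta_0(\cdot/\ell)$. Below, $z$ ranges over the support of $\zeta_\ell$. For large $\ell$, any ball of fixed radius about $z$ lies in $\ell B$.

Independently of $\delta$, fix smooth functions $\chi,\tilde\chi\ge0$ with $\chi^2+\tilde\chi^2=1$, such that $\tilde\chi=1$ on $B_1$ and $\tilde\chi$ is supported in $B_2$. Fix also a real $\varphi\in C_c^\infty(B_1)$ with $\int\varphi^2=1$. Define $r$ by $r^3\int\tilde\chi^2=1/(4\delta)$, so that $r$ is a fixed multiple of $\delta^{-1/3}$. Set
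\[
\chi_z=\chi\Bigl(\frac{\cdot-z}r\Bigr),\qquad\xi_z=1-\chi_z^2,\qquad\varphi_z=r^{-3/2}\varphi\Bigl(\frac{\cdot-z}r\Bigr).
\]
Then $1/4\le\int\xi_z\rl\le1/2$.

{\it Step 1. Trial states.} The state $\Gamma_z^0=\Gamma_{\chi_z}$ has no particles in $B_r(z)$. Let $\Gamma_z^1$ be obtained from it by adding one particle in the orbital $\varphi_z$, with any fixed spin. The densities of these states are $\rl+g_z^i$, where
\[
g_z^0=-\xi_z\rl,\qquad g_z^1=\varphi_z^2-\xi_z\rl .
\]
Both functions are $O(\delta)$ and supported in $B_{2r}(z)$. Hence $D(g_z^i)\le C\delta^2r^5\le C\delta^{1/3}$. The added orbital does not overlap the other particles, so
\[
\cE(\Gamma_z^1)=\cE(\Gamma_z^0)+\int|\nabla\varphi_z|^2-\alpha D(\varphi_z^2)\le\cE(\Gamma_z^0)+C\delta^{2/3}.
\]
By \eqref{IMS}, $T(\Gamma_z^0)\le T(\Gamma)+C\delta r$. Therefore \eqref{subgradient} gives
\begin{equation}\label{surgery1}
\langle u,g_z^i\rangle\le C\delta^{1/3}+\frac1\ell+\alpha\bigl(I_{\Gamma_z^0}[w]-I_\Gamma[w]\bigr).
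\end{equation}

Define $G^i=\int\zeta_\ell(z)g_z^i\,dz$. Its derivatives of order $j$ are bounded by $C_{\delta,j}\ell^{-3-j}$. All assertions except the last are now clear. For $\alpha=0$, the last one follows from \eqref{surgery1}.

{\it Step 2. The Coulomb term.} Let $\alpha=1$ and $R=8c_0r$. By \eqref{newton},
\[
\tfrac12\xi_z(x)\xi_z(y)w(x-y)\le\xi_z(x)\omega_R(x-y).
\]
Using this inequality and the symmetry of $h_\Gamma$, we obtain
\begin{align}
I_{\Gamma_z^0}[w]-I_\Gamma[w]&=\frac12\iint\xi_z(x)\xi_z(y)\,w\,h_\Gamma-\iint\xi_z(x)\,w\,h_\Gamma\nonumber\\
&\le\iint\xi_z(x)\,\omega_R\,\rho_\Gamma^{(2)}-\iint\xi_z(x)(\omega_R+w_R)\,h_\Gamma\nonumber\\
&=\iint\xi_z(x)\,\omega_R\,\rl\otimes\rl-\iint\xi_z(x)\,w_R\,h_\Gamma .\label{surgery2}
\end{align}
The first integral in the last line is at most $C\delta R^2\le C\delta^{1/3}$.

We average the second one in $z$. The weight $\zeta=\int\zeta_\ell(z)\xi_z\,dz$ is nonnegative and satisfies $\int\zeta\rl\le1/2$ and $|\nabla^j\zeta|\le C_\delta\ell^{-3-j}$ for $j\le2$. Let $U=\theta_R*w*f$, so that $-\Delta U=4\pi\,\theta_R*f$. By \eqref{variance},
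\begin{equation}\label{surgery3}
\iint\zeta(x)\,w_R\,h_\Gamma\ge\Ex\int U\,\theta_R*(\zeta f)\,dx-\frac{c_0}{2R}.
\end{equation}

Choose $A$ so that $\ell B\subset B_{A\ell}$. Integration by parts gives
\[
4\pi\int\zeta U\,\theta_R*f=\int\zeta|\nabla U|^2-\frac12\int U^2\Delta\zeta\ge-C_\delta\ell^{-5}\int_{B_{A\ell}}U^2 .
\]
The function $\theta_R*(\zeta f)-\zeta\,\theta_R*f$ is supported in $B_{A\ell}$ and bounded pointwise by $C_\delta\ell^{-4}\theta_R*|f|$. Also $\|\theta_R*|f|\|_{L^2}\le C_\delta M$. By Lemma~\ref{l:apriori} and Lemma~\ref{l:screen},
\[
\Ex M^2\le C\ell^3,\qquad\Ex\int_{B_{A\ell}}U^2=o(\ell^5).
\]
Consequently, for fixed $\delta$,
\[
\Ex\int U\,\theta_R*(\zeta f)\,dx\ge-\ell^{-5}o(\ell^5)-\ell^{-4}\ell^{3/2}o(\ell^{5/2})=-o(1).
\]
Since $1/R\le C\delta^{1/3}$, the last assertion follows from \eqref{surgery1}--\eqref{surgery3}.
\end{proof}

With these lemmas, we can finish the proofs.

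\begin{proof}[Proof of Theorem~\ref{t:potential}]
{\it Step 1.} We claim that
\begin{equation}\label{allmeso}
\langle u,g\rangle\le\Sigma(g)+o(\ell^3)\qquad\text{for all mesoscopic }g,
\end{equation}
with no condition on $\int g$. Fix a small $\delta$. For each $\ell$, choose $i\in\{0,1\}$ such that $\lambda=\int g/\int G^i$ is nonnegative. Then $\lambda\le C\ell^3$, with $C$ independent of $\delta$. The functions $g-\lambda G^i$ are mesoscopic and have integral zero. Lemma~\ref{l:meso} and the sublinearity of $\Sigma$ give
\[
\langle u,g\rangle\le\Sigma(g)+\lambda\Sigma(-G^i)+\lambda\langle u,G^i\rangle+o(\ell^3).
\]
By Lemma~\ref{l:e}, $\Sigma(-G^i)\le C\delta^{1/3}$. Lemma~\ref{l:surgery} now shows that
\[
\limsup_{\ell\to\infty}\ell^{-3}\bigl(\langle u,g\rangle-\Sigma(g)\bigr)\le C\delta^{1/3}.
\]
Letting $\delta\to0$ proves \eqref{allmeso}.

{\it Step 2.} Put $\bar\eta=\theta_L*\eta$ and $\bar u=\bar\eta*u$. Consider the set
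\[
Z=\{x\in\ell K:\bar u(x)>e_-'(\rl(x))\}.
\]
The functions $g=\bar\eta(-\,\cdot)*1_Z$ are mesoscopic and nonnegative. By \eqref{allmeso},
\[
\int_Z\bar u=\langle u,g\rangle\le\int e_-'(\rl)\,g+o(\ell^3)=\int_Z\bar\eta*e_-'(\rl)+o(\ell^3).
\]
The function $e_-'\circ\rho$ is bounded near $K$, and $L/\ell\to0$. Continuity of translations in $L^1$ gives
\[
\|\bar\eta*e_-'(\rl)-e_-'(\rl)\|_{L^1(\ell K)}=o(\ell^3).
\]
Hence $\int_{\ell K}(\bar u-e_-'(\rl))_+=o(\ell^3)$.

We repeat the argument with the set where $\bar u<e_+'(\rl)$ and with $-g$ in place of $g$. It gives $\int_{\ell K}(e_+'(\rl)-\bar u)_+=o(\ell^3)$. Thus
\[
\int_{\ell K}\dist(\bar u,\partial e(\rl))\,dx=o(\ell^3).
\]

{\it Step 3.} Let $K'\subset\Omega$ be a compact neighborhood of $K$. By Theorem~\ref{t:force},
\[
\int_{\ell K}|\eta*u-\bar u|\,dx\le L\int_{\ell K'}|\nabla(\eta*u)|\,dx\le C\ell^{3+1/4-3/10}=o(\ell^3).
\]
Together with Step 2, this proves the theorem.
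\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:xc}]
Under the hypothesis, $\partial e_\alpha(\rho(x))=\{e_\alpha'(\rho(x))\}$ for a.e.\ $x\in K$ and both values of $\alpha$. Apply Theorem~\ref{t:potential} with $\alpha=1$ and $\alpha=0$, and subtract. If the level sets of $\rho$ in $K$ are null, the hypothesis holds because $e_1$ has only countably many kinks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
By Lemma~\ref{l:exist} and Lemma~\ref{l:key}, there is $u_\ell$ such that both $u_\ell$ and $u_\ell+\Delta_\alpha(\ell)$ belong to $\partial E_\alpha(\rl)$. Let $0<\delta<1$, and let $K\subset\Omega$ be a closed ball on which $\rho\le\delta$. By Lemma~\ref{l:e}, the intervals $\partial e_\alpha(\rho(x))$, $x\in K$, have length at most $C\delta^{1/3}$. Applying Theorem~\ref{t:potential} to both potentials, we find
\[
0\le\limsup_{\ell\to\infty}\Delta_\alpha(\ell)\le C\delta^{1/3}.
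\]
Since $\delta$ is arbitrary, $\Delta_\alpha(\ell)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} Y.~Bakhtin and D.~Dow. Differentiability of limit shapes in continuous first passage percolation models. Preprint, 2024.

\bibitem{CP} C.~Cotar and M.~Petrache. Next-order asymptotic expansion for $N$-marginal optimal transport with Coulomb and Riesz costs. {\em Adv. Math.}, 344:137--233, 2019.

\bibitem{CL} M.~A. Csirik and A.~Laestadius. The non-uniform electron gas. arXiv:2603.21200, 2026.

\bibitem{DLL} S.~Dai, B.~Li, and J.~Lu. Convergence of phase-field free energy and boundary force for molecular solvation. {\em Arch. Ration. Mech. Anal.}, 227:105--147, 2018.

\bibitem{Galdi} G.~P. Galdi. {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Springer, 2nd edition, 2011.

\bibitem{GS} G.~M. Graf and D.~Schenker. On the molecular limit of Coulomb gases. {\em Comm. Math. Phys.}, 174:215--227, 1995.

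\bibitem{Griffiths} R.~B. Griffiths. A proof that the free energy of a spin system is extensive. {\em J. Math. Phys.}, 5:1215--1222, 1964.

\bibitem{HK} P.~Hohenberg and W.~Kohn. Inhomogeneous electron gas. {\em Phys. Rev.}, 136:B864--B871, 1964.

\bibitem{JLM} M.~Jex, M.~Lewin, and P.~Madsen. Classical density functional theory: the local density approximation. arXiv:2310.18028, 2023.

\bibitem{KS} W.~Kohn and L.~J. Sham. Self-consistent equations including exchange and correlation effects. {\em Phys. Rev.}, 140:A1133--A1138, 1965.

\bibitem{Lammert} P.~E. Lammert. Differentiability of Lieb functional in electronic density functional theory. {\em Int. J. Quantum Chem.}, 107:1943--1953, 2007.

\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Fluctuations of two dimensional Coulomb gases. {\em Geom. Funct. Anal.}, 28:443--508, 2018.

\bibitem{Levy} M.~Levy. Universal variational functionals of electron densities, first-order density matrices, and natural spin-orbitals and solution of the $v$-representability problem. {\em Proc. Natl. Acad. Sci. USA}, 76:6062--6065, 1979.

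\bibitem{Lewin} M.~Lewin. Geometric methods for nonlinear many-body quantum systems. {\em J. Funct. Anal.}, 260:3535--3595, 2011.

\bibitem{LLS18} M.~Lewin, E.~H. Lieb, and R.~Seiringer. Statistical mechanics of the uniform electron gas. {\em J. \'Ec. polytech. Math.}, 5:79--116, 2018.

\bibitem{LLS20} M.~Lewin, E.~H. Lieb, and R.~Seiringer. The local density approximation in density functional theory. {\em Pure Appl. Anal.}, 2:35--73, 2020. Numbering as in arXiv:1903.04046.

\bibitem{Lieb} E.~H. Lieb. Density functionals for Coulomb systems. {\em Int. J. Quantum Chem.}, 24:243--277, 1983.

\bibitem{LM} S.~Luckhaus and L.~Modica. The Gibbs--Thompson relation within the gradient theory of phase transitions. {\em Arch. Rational Mech. Anal.}, 107:71--83, 1989.

\bibitem{Nam} P.~T. Nam. Lieb--Thirring inequality with semiclassical constant and gradient error term. {\em J. Funct. Anal.}, 274:1739--1746, 2018.

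\bibitem{OAI} OpenAI. A Coulomb ground-state density without Kohn--Sham ensemble representation. Preprint, github.com/openai/math, 2026.

\bibitem{PPLB} J.~P. Perdew, R.~G. Parr, M.~Levy, and J.~L. Balduz. Density-functional theory for fractional particle number: derivative discontinuities of the energy. {\em Phys. Rev. Lett.}, 49:1691--1694, 1982.

\bibitem{RS} M.~Rosenzweig and S.~Serfaty. Sharp commutator estimates of all order for Coulomb and Riesz modulated energies. arXiv:2407.15650, 2024.

\bibitem{Sutter} S.~M. Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H. Giesbertz. Solution of the $v$-representability problem on a one-dimensional torus. arXiv:2312.07225, 2023.

\bibitem{Tchenkoue} M.-L.~M. Tchenkoue, M.~Penz, I.~Theophilou, M.~Ruggenthaler, and A.~Rubio. Force balance approach for advanced approximations in density functional theories. arXiv:1908.02733, 2019.

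\bibitem{Tokatly} I.~V. Tokatly. Quantum many-body dynamics in a Lagrangian frame: II. Geometric formulation of time-dependent density functional theory. {\em Phys. Rev. B}, 71:165105, 2005.

\end{thebibliography}

\end{document}
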